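\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\seq}[1]{\underline{\mathbf{#1}}}
\newcommand{\Te}{\mathcal{T}e}
\newcommand{\He}{\mathcal{H}e}
\newcommand{\Ze}{\mathcal{Z}e}
\newcommand{\Ce}{\mathcal{C}e}
\newcommand{\MZV}{\mathcal{M}ZV}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}
\newtheorem{Property}{Property}
\newtheorem{Lemma}{Lemma}

\title{The Reduction of Multitangent Functions\\ by an Infinite Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouillot proved that every multitangent function, convergent or regularized, is a linear combination of $1$ and of monotangent functions, with explicit coefficients in the algebra of multizeta values.

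In this article, we give a short and self-contained proof of this theorem. One elementary estimate turns the mould of multitangent functions into an absolutely convergent infinite product. Its periodicity and its limits at $\pm i\infty$ can be read on this product, and Liouville's theorem concludes. No partial fraction expansion of the summands is needed, and all sequences are treated at once.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Eisenstein series and multizeta values}

The simplest $1$-periodic function with polar part $z^{-k}$ at the origin is $\sum_{n\in\Z}(n+z)^{-k}$, summed symmetrically if $k=1$. Eisenstein founded the theory of trigonometric functions on these series (see \cite{Weil}), whose Laurent expansions involve the values of the Riemann zeta function. When simple sums are replaced by nested ones, these numbers give way to the \emph{multizeta values}
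\[
\Ze^{s_1,\dots,s_r}=\sum_{0<n_r<\dots<n_1}\frac{1}{n_1^{s_1}\cdots n_r^{s_r}}\qquad(s_1\geq2).
\]

Throughout, $\seq{s}=(s_1,\dots,s_r)$ is a sequence of positive integers, $r$ is its \emph{length} and $|\seq{s}|=s_1+\dots+s_r$ is its \emph{weight}. The sequence made of $r$ ones is written $1^{[r]}$. We denote by $\MZV_p$ the $\Q$-vector space spanned by the above numbers of weight $p$, with $\MZV_0=\Q$.

\subsection{On multitangent functions}

The nested analogues of the Eisenstein series are the \emph{multitangent functions}
\begin{equation}\label{series}
\Te^{\seq{s}}(z)=\sum_{-\infty<n_r<\dots<n_1<+\infty}\frac{1}{(n_1+z)^{s_1}\cdots(n_r+z)^{s_r}}\qquad(z\in\C-\Z).
\end{equation}
They come from Ecalle's work in holomorphic dynamics \cite{Ecalle} and were studied systematically by Bouillot \cite{Bouillot}. The series converges absolutely when $s_1\geq2$ and $s_r\geq2$. Let us recall how the other sequences are handled in \cite[\S7]{Bouillot}.

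A \emph{mould} $M$ assigns a complex number $M^{\seq{s}}$ to each sequence, including the empty one. Moulds form an associative algebra for the product
\[
(MM')^{s_1,\dots,s_r}=\sum_{j=0}^{r}M^{s_1,\dots,s_j}\,{M'}^{s_{j+1},\dots,s_r}.
\]
A mould is \emph{symmetrel} when its values multiply according to the stuffle rule, as nested sums do. Appendix~\ref{appendix} contains the precise definition and proves the few formal facts we need.

The \emph{Hurwitz multizeta functions} are
\[
\He_+^{\seq{s}}(z)=\sum_{0<n_r<\dots<n_1}\ \prod_{l=1}^r\frac1{(n_l+z)^{s_l}},
\qquad
\He_-^{\seq{s}}(z)=\sum_{n_r<\dots<n_1<0}\ \prod_{l=1}^r\frac1{(n_l+z)^{s_l}},
\]
for $s_1\geq2$ and for $s_r\geq2$ respectively. Each family has a unique extension to a symmetrel mould such that
\begin{equation}\label{normalization}
\He_\pm^{1}(z)=\sum_{\pm n>0}\Big(\frac1{n+z}-\frac1n\Big).
\end{equation}
(Existence and uniqueness are reproved in Lemmas \ref{hurwitz} and \ref{formal}.) From now on $\Ze=\He_+(0)$, which is the symmetrel extension of the multizeta values with $\Ze^1=0$.

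Finally, for $w\neq0$, let $\Ce(w)$ be the mould with $\Ce^{\emptyset}(w)=1$ and $\Ce^{s}(w)=w^{-s}$, and which vanishes in length at least $2$. Multitangent functions are defined for all sequences by the \emph{trifactorization}
\begin{equation}\label{trifactorization}
\Te(z)=\He_+(z)\,\Ce(z)\,\He_-(z).
\end{equation}
When $s_1,s_r\geq2$, this is the series \eqref{series} with its terms sorted by the signs of the $n_l$. In length one we get the Eisenstein series $\Te^k$, here called \emph{monotangent functions}; in particular $\Te^1(z)=\pi\cot(\pi z)$.

\subsection{Earlier proofs of the reduction}

The central result of \cite{Bouillot} expresses every multitangent function through monotangent functions. For convergent sequences, it is obtained by expanding each term of \eqref{series} into partial fractions, an idea attributed there to Ecalle. A separate argument shows that $\Te^1$ does not occur. The main difficulty lies in the divergent sequences. For them, Bouillot uses generating series, colored bimoulds and a regularization lemma of Ecalle, and expands truncated sums into partial fractions. The last passage to the limit, which produces a constant term, is only outlined.

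Li \cite{Li} has recently given a detailed analytic proof without moulds. It compares truncated Hurwitz sums with their regularizations, and establishes decay on the imaginary axis, periodicity and Laurent expansions. It then applies partial fractions and controls the resulting sums over moving ranges. The constant term and the coefficient of $\Te^1$ are found from the limits at $\pm i\infty$, the sequences $1^{[r]}$ being treated apart by a generating function.

Let us also mention that Hirose \cite{Hirose} has derived an explicit parity theorem for multizeta values from the regularized reduction. Kawamura and Maesaka \cite{KM} have shown that a formal version of the reduction is equivalent to the inertia-preserving condition of Enriquez and Furusho.

\subsection{Results proved in this article}

For $1\leq j\leq r$ and $m\geq0$, let us set
\begin{equation}\label{coefficients}
\begin{split}
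\mathcal{Z}^{\seq{s}}_{j,m}=\sum\ &(-1)^{k_1+\dots+k_{j-1}+s_{j+1}+\dots+s_r}\prod_{l\neq j}\binom{s_l+k_l-1}{k_l}\\
&\times\Ze^{s_1+k_1,\dots,s_{j-1}+k_{j-1}}\ \Ze^{s_r+k_r,\dots,s_{j+1}+k_{j+1}},
\end{split}
\end{equation}
where the sum is over the families $(k_l)_{l\neq j}$ of non-negative integers with sum $m$.

\begin{Theorem}[Reduction into monotangent functions]\label{main}
For every non-empty sequence $\seq{s}=(s_1,\dots,s_r)$ of positive integers and every $z\in\C-\Z$,
\[
\Te^{\seq{s}}(z)=c_0^{\seq{s}}+\sum_{k=1}^{\max(s_1,\dots,s_r)}c_k^{\seq{s}}\,\Te^k(z),
\qquad\text{where}\quad
c_k^{\seq{s}}=\sum_{j\,:\,s_j\geq k}\mathcal{Z}^{\seq{s}}_{j,s_j-k}\quad(k\geq1).
\]
Each $c_k^{\seq{s}}$, $k\geq0$, lies in $\MZV_{|\seq{s}|-k}$. Moreover,
\[
c_0^{\seq{s}}=\begin{cases}\dfrac{(i\pi)^r}{r!}&\text{if }\seq{s}=1^{[r]},\ r\text{ even},\\[1ex]0&\text{otherwise},\end{cases}
\qquad
c_1^{\seq{s}}=\begin{cases}\dfrac{(i\pi)^{r-1}}{r!}&\text{if }\seq{s}=1^{[r]},\ r\text{ odd},\\[1ex]0&\text{otherwise}.\end{cases}
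\]
In particular, $c_0^{\seq{s}}=c_1^{\seq{s}}=0$ when $s_1\geq2$ and $s_r\geq2$.
\end{Theorem}

This contains Theorems 1, 3 and 6 of \cite{Bouillot}, together with the evaluation of $c_1^{\seq{s}}$ stated in \cite{Li}. Our contribution is the proof. We multiply $\Ce(w)$ on both sides by telescoping factors which remove its term in $1/w$ (Lemma~\ref{estimate}). This single estimate gives the existence of the regularization, the periodicity of $\Te$ and its limits at $\pm i\infty$. It then only remains to look at one pole.

The method is classical for linear difference equations. Indeed, $\Te$ can be viewed as the connection matrix, in the sense of Birkhoff \cite{Birkhoff}, of the equation $Y(z+1)=\Ce(z)Y(z)$. See Roques \cite[\S4.2]{Roques} for the limits at $\pm i\infty$ of such matrices, and Tang and Xu \cite[\S3.2]{TangXu} for connection matrices written as two-sided products. Regularizing a truncated mould by a correcting factor is an idea of Ecalle (see \cite[\S7]{Bouillot}), and, as recalled above, Li already finds $c_0^{\seq{s}}$ and $c_1^{\seq{s}}$ at infinity. No result of these works is assumed below.

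\section{Multitangent functions as an infinite product}

\subsection{A norm on moulds}

Let us fix $p\geq1$ and set $\|M\|=\sum_{|\seq{s}|\leq p}|M^{\seq{s}}|$. Then $\|MM'\|\leq\|M\|\,\|M'\|$, so that moulds restricted to weights at most $p$ form a finite-dimensional Banach algebra, with unit $1$. Constants may depend on $p$, but the moulds we consider do not. Since $p$ is arbitrary, the limits obtained for this norm hold on every sequence.

Expanding a finite ordered product of moulds gives
\begin{equation}\label{product}
\Big\|\prod_nM_n-1\Big\|\leq\exp\Big(\sum_n\|M_n-1\|\Big)-1.
\end{equation}
By Cauchy's criterion, an infinite ordered product, one-sided or two-sided, therefore converges when $\sum_n\|M_n-1\|$ does. The convergence is uniform in a parameter if this series converges normally.

Nested sums are products of this kind. For integers $a\leq b$, we have
\begin{equation}\label{truncated}
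\big(\Ce(z+b)\,\Ce(z+b-1)\cdots\Ce(z+a)\big)^{\seq{s}}
=\sum_{a\leq n_r<\dots<n_1\leq b}\ \prod_{l=1}^r\frac1{(n_l+z)^{s_l}},
\end{equation}
because each factor takes at most one entry of $\seq{s}$.

\subsection{A lemma on the elementary factor}

Let $U$ be the mould equal to $1$ on the sequence $(1)$ and to $0$ on all others. For $t\in\C$, the mould $e^{tU}$ equals $t^r/r!$ on $1^{[r]}$ and vanishes elsewhere. Hence $\|e^{tU}\|\leq(1+|t|)^p$. For $w\notin(-\infty,0]$, we write $w^{\pm U}=e^{\pm(\log w)U}$, with the principal logarithm, and we set
\[
B(w)=(w+1)^{-U}\,\Ce(w)\,w^{U}.
\]
The outer factors telescope: if $z+a\notin(-\infty,0]$, then
\begin{equation}\label{telescope}
\Ce(z+b)\cdots\Ce(z+a)=(z+b+1)^{U}\,B(z+b)\cdots B(z+a)\,(z+a)^{-U}.
\end{equation}

\begin{Lemma}\label{estimate}
There is a constant $C$ such that $\|B(w)-1\|\leq C|w|^{-3/2}$ for all $w\notin(-\infty,0]$ with $|w|\geq2$.
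\end{Lemma}

\begin{proof}
For such $w$ we have $\log(w+1)=\log w+\log(1+1/w)$, so that
\[
B(w)-1=w^{-U}\Big[(1+1/w)^{-U}\,\Ce(w)-1\Big]w^{U}.
\]
Since $(1+1/w)^{-U}=1-U/w+O(|w|^{-2})$ and $\Ce(w)=1+U/w+O(|w|^{-2})$, the bracket is $O(|w|^{-2})$. Each of the two other factors has norm at most $(1+\pi+\log|w|)^p$.
\end{proof}

\subsection{Application to Hurwitz multizeta functions}

Let us write $h_N=1+\frac12+\dots+\frac1N=\log N+\gamma+o(1)$.

\begin{Lemma}\label{hurwitz}
Locally uniformly on $\C-\{-1,-2,\dots\}$ and on $\C-\{1,2,\dots\}$ respectively,
\begin{align*}
\He_+(z)&=\lim_{N\to\infty}e^{-h_NU}\,\Ce(z+N)\cdots\Ce(z+1),\\
\He_-(z)&=\lim_{N\to\infty}\Ce(z-1)\cdots\Ce(z-N)\,e^{h_NU}.
\end{align*}
In particular, $\He_+$ and $\He_-$ are holomorphic on these sets. Moreover,
\begin{equation}\label{parity}
\He_-^{s_1,\dots,s_r}(z)=(-1)^{|\seq{s}|}\,\He_+^{s_r,\dots,s_1}(-z).
\end{equation}
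\end{Lemma}

\begin{proof}
Let $H_N(z)$ be the first product. For $z$ in a given compact set, choose an integer $a\geq1$ such that $\re(z+a)\geq2$ on it. By \eqref{telescope}, for $N\geq a$,
\[
H_N(z)=\big[e^{-h_NU}(z+N+1)^U\big]\,\big[B(z+N)\cdots B(z+a)\big]\,(z+a)^{-U}\,\Ce(z+a-1)\cdots\Ce(z+1).
\]
The first bracket tends uniformly to $e^{-\gamma U}$, and the second converges uniformly by Lemma~\ref{estimate}. Thus $H_N(z)$ converges.

The limit is symmetrel, because $H_N(z)$ is a product of symmetrel moulds (Lemma~\ref{formal}). If $s_1\geq2$, the factor $e^{-h_NU}$ plays no role, so by \eqref{truncated} the value $H_N^{\seq{s}}(z)$ is a partial sum of the series $\He_+^{\seq{s}}(z)$. Likewise, $H_N^1(z)$ is a partial sum of \eqref{normalization}. These are the properties which define $\He_+(z)$.

Now consider the involution $(M^*)^{s_1,\dots,s_r}=(-1)^{|\seq{s}|}M^{s_r,\dots,s_1}$, which preserves symmetrelity (Lemma~\ref{formal}). Changing the signs of the summation indices shows that $\He_+(-z)^*$ has the properties which define $\He_-(z)$. This is \eqref{parity}. The involution reverses products and sends $U$ to $-U$ and $\Ce(w)$ to $\Ce(-w)$. Hence the second product of the statement is $H_N(-z)^*$, which tends to $\He_-(z)$.
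\end{proof}

\subsection{Application to multitangent functions}

\begin{Property}\label{infinity}
The mould $\Te(z)$ is holomorphic and $1$-periodic on $\C-\Z$. Uniformly in $\re z$,
\[
\Te(z)\longrightarrow e^{\mp i\pi U}\qquad\text{as }\im z\longrightarrow\pm\infty.
\]
\end{Property}

\begin{proof}
Holomorphy follows from Lemma~\ref{hurwitz}. Let $\pm\im z>0$. By \eqref{trifactorization}, Lemma~\ref{hurwitz} and \eqref{telescope},
\begin{align*}
\Te(z)&=\lim_{N\to\infty}e^{-h_NU}\,\Ce(z+N)\cdots\Ce(z-N)\,e^{h_NU}\\
&=\lim_{N\to\infty}\big[e^{-h_NU}(z+N+1)^U\big]\,B(z+N)\cdots B(z-N)\,\big[(z-N)^{-U}e^{h_NU}\big].
\end{align*}
As $\log(z-N)=\log N\pm i\pi+o(1)$, we obtain
\begin{equation}\label{infiniteproduct}
\Te(z)=e^{-\gamma U}\,\Big(\cdots B(z+1)\,B(z)\,B(z-1)\cdots\Big)\,e^{(\gamma\mp i\pi)U},
\end{equation}
where the product converges at both ends by Lemma~\ref{estimate}.

Replacing $z$ by $z+1$ only renumbers the factors. So $\Te$ is periodic on $\C-\R$, and on $\C-\Z$ by continuity. If $|\re z|\leq\frac12$, then
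\[
\sum_{n\in\Z}|z+n|^{-3/2}\leq\sum_{n\in\Z}\max\big(|n|-\tfrac12,\,|\im z|\big)^{-3/2},
\]
which tends to $0$ as $|\im z|\to\infty$ by dominated convergence. By \eqref{product} and Lemma~\ref{estimate}, the infinite product in \eqref{infiniteproduct} then tends to $1$.
\end{proof}

\section{Reduction into monotangent functions}

\subsection{The polar part at the origin}

\begin{Property}\label{pole}
The polar part of $\Te^{\seq{s}}(z)$ at $z=0$ is $\sum_{k\geq1}c_k^{\seq{s}}z^{-k}$, where $c_k^{\seq{s}}=\sum_{j\,:\,s_j\geq k}\mathcal{Z}^{\seq{s}}_{j,s_j-k}$.
\end{Property}

\begin{proof}
For a mould $M(z)$ holomorphic near $0$, consider the following identities of Taylor series, one for each sequence:
\begin{equation}\label{taylor}
M^{s_1,\dots,s_r}(z)=\sum_{k_1,\dots,k_r\geq0}M^{s_1+k_1,\dots,s_r+k_r}(0)\prod_{l=1}^r\binom{s_l+k_l-1}{k_l}(-z)^{k_l}.
\end{equation}
They hold for $\Ce(z+n)$, $n\geq1$, by the binomial series. They hold for the constant mould $e^{tU}$, which vanishes on any sequence having an entry at least $2$. They pass to products, by cutting $(k_1,\dots,k_r)$ at the same place as $(s_1,\dots,s_r)$. They also pass to uniform limits near $0$, since each power of $z$ involves finitely many terms. By Lemma~\ref{hurwitz}, they therefore hold for $M=\He_+$, and in this case $M(0)=\Ze$.

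Now $\He_+$ and $\He_-$ are holomorphic at $0$. By \eqref{trifactorization}, $\Te^{\seq{s}}(z)$ thus has the same polar part as
\[
\sum_{j=1}^r\frac{\He_+^{s_1,\dots,s_{j-1}}(z)\ \He_-^{s_{j+1},\dots,s_r}(z)}{z^{s_j}}.
\]
By \eqref{taylor} and \eqref{parity}, the coefficient of $z^m$ in the $j$-th numerator is the number $\mathcal{Z}^{\seq{s}}_{j,m}$ of \eqref{coefficients}. Taking $m=s_j-k$ gives the result.
\end{proof}

\subsection{Proof of the theorem}

The polar part of $\Te^k(z)=\He_+^k(z)+z^{-k}+\He_-^k(z)$ at $0$ is $z^{-k}$. By Property~\ref{pole}, the function
\[
F(z)=\Te^{\seq{s}}(z)-\sum_{k=1}^{\max(s_1,\dots,s_r)}c_k^{\seq{s}}\,\Te^k(z)
\]
is therefore holomorphic at $0$. It is $1$-periodic by Property~\ref{infinity}, hence entire. The same property shows that, as $\im z\to\pm\infty$, the function $\Te^1$ tends to $\mp i\pi$ and the other monotangent functions tend to $0$. Consequently, uniformly in $\re z$,
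\[
F(z)\longrightarrow\big(e^{\mp i\pi U}\big)^{\seq{s}}\pm i\pi\,c_1^{\seq{s}}.
\]
So $F$ is bounded, and by Liouville's theorem it is a constant $c_0^{\seq{s}}$. This is the reduction formula. Both limits are equal to $c_0^{\seq{s}}$, and their sum and difference give
\[
c_0^{\seq{s}}=\big(\cos\pi U\big)^{\seq{s}},\qquad c_1^{\seq{s}}=\frac1\pi\big(\sin\pi U\big)^{\seq{s}}.
\]
These are the announced values, since $U^r$ equals $1$ on $1^{[r]}$ and $0$ elsewhere.

Finally, Lemma~\ref{formal} gives $\Ze^{\seq{u}}\Ze^{\seq{v}}\in\MZV_{|\seq{u}|+|\seq{v}|}$ for all sequences $\seq{u}$ and $\seq{v}$. Hence $c_k^{\seq{s}}\in\MZV_{|\seq{s}|-k}$, by \eqref{coefficients} if $k\geq1$, and because $\pi^2=6\,\Ze^2$ if $k=0$. Theorem~\ref{main} is proved. \qed

\subsection{A few examples}

For the convergent sequence $(3,2)$, formula \eqref{coefficients} gives $c_3=\Ze^2$, $c_2=2\Ze^3+\Ze^3$ and $c_1=3\Ze^4-3\Ze^4$. For the divergent sequence $(2,1)$, it gives $c_2=-\Ze^1$ and $c_1=-\Ze^2+\Ze^2$. Thus
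\[
\Te^{3,2}=\zeta(2)\,\Te^3+3\zeta(3)\,\Te^2,\qquad\Te^{2,1}=0.
\]
For $(1,1,1)$, it gives $c_1=2\Ze^{1,1}=-\Ze^2$, whereas the limits at infinity give $c_1=-\pi^2/6$. The agreement of the two expressions is Euler's evaluation of $\zeta(2)$.

\section{Conclusion}

In mould notation, the reduction reads
\[
\Te(z)=\cos(\pi U)+\sin(\pi U)\cot(\pi z)+\sum_{k\geq2}c_k\,\Te^k(z).
\]
It results from two factorizations of the same mould. The trifactorization \eqref{trifactorization} describes it near the origin and provides the multizeta values. The infinite product \eqref{infiniteproduct} describes it off the real axis and provides the periodicity and the first two terms. In particular, the exceptional behavior of the sequences $1^{[r]}$ has a single cause: the argument of $z-N$ tends to $\pi$ in the upper half-plane and to $-\pi$ in the lower one.

\appendix
\section{Reminder on symmetrel moulds}\label{appendix}

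The content of this appendix is standard (see \cite{Hoffman} and \cite{IKZ}) and purely formal. We include it to keep the article self-contained.

Given two sequences $\seq{u}$ and $\seq{v}$, consider the two-row arrays of non-negative integers, without zero column, whose rows become $\seq{u}$ and $\seq{v}$ when their zeros are erased. Each array has a sequence of column sums. These sequences, counted with multiplicity, are the \emph{stuffles} of $\seq{u}$ and $\seq{v}$. A mould $M$ is \emph{symmetrel} if $M^\emptyset=1$ and, for all $\seq{u}$ and $\seq{v}$,
\[
M^{\seq{u}}M^{\seq{v}}=\sum_{\seq{w}\text{ stuffle of }\seq{u},\,\seq{v}}M^{\seq{w}}.
\]
For instance, $M^aM^b=M^{a,b}+M^{b,a}+M^{a+b}$.

\begin{Lemma}\label{formal}
\begin{enumerate}
\item The moulds $\Ce(w)$ and $e^{tU}$ are symmetrel. Symmetrelity is preserved by products, by limits and by the involution $M\mapsto M^*$.
\item A symmetrel mould $M$ is determined by $M^1$ and by its values on the sequences with $s_1\geq2$.
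\item For all sequences $\seq{u}$ and $\seq{v}$, we have $\Ze^{\seq{u}}\Ze^{\seq{v}}\in\MZV_{|\seq{u}|+|\seq{v}|}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. For $\Ce(w)$, the only non-trivial relation is $w^{-a}w^{-b}=w^{-(a+b)}$. For $e^{tU}$, it is $\frac{t^a}{a!}\frac{t^b}{b!}=\binom{a+b}{a}\frac{t^{a+b}}{(a+b)!}$.

Choosing an array for $(\seq{u},\seq{v})$ and a vertical cut of it amounts to choosing cuts $\seq{u}=\seq{u}_1\seq{u}_2$ and $\seq{v}=\seq{v}_1\seq{v}_2$, an array for $(\seq{u}_1,\seq{v}_1)$ and an array for $(\seq{u}_2,\seq{v}_2)$. So, if $M$ and $P$ are symmetrel, the sum of $(MP)^{\seq{w}}$ over the stuffles of $\seq{u}$ and $\seq{v}$ equals
\[
\sum M^{\seq{u}_1}M^{\seq{v}_1}P^{\seq{u}_2}P^{\seq{v}_2}=(MP)^{\seq{u}}\,(MP)^{\seq{v}}.
\]
The case of limits is clear. For the involution, read the arrays from right to left and note that every stuffle has weight $|\seq{u}|+|\seq{v}|$.

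2. Let $a\geq0$, and let $\seq{u}$ be empty or begin with an entry at least $2$. Symmetrelity gives
\begin{equation}\label{induction}
(a+1)\,M^{1^{[a+1]}\seq{u}}=M^1\,M^{1^{[a]}\seq{u}}-\sum_{\seq{w}}M^{\seq{w}},
\end{equation}
where $\seq{w}$ runs over the stuffles of $(1)$ and $1^{[a]}\seq{u}$ other than $1^{[a+1]}\seq{u}$. These begin with at most $a$ ones, so we conclude by induction on the number of initial ones.

3. Since $\Ze^1=0$, the same induction applied to \eqref{induction} shows that $\Ze^{\seq{w}}\in\MZV_{|\seq{w}|}$ for every $\seq{w}$. The assertion on products follows by symmetrelity.
\end{proof}

\end{document}
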